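\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newcommand{\co}{\colon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ze}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hD}{\widehat D}

\begin{document}
\title{Realizing dynamic portraits by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With exactly five exceptions, all of degree at most 3, the dynamic portrait of a Thurston map with four postcritical points is the portrait of a rational map. We prove this after determining when such a map has no rational twist: this happens precisely when, up to twisting, its pullback map is that of one of an explicit sequence of NET maps. We also show that a Thurston map with $n$ postcritical points has a rational twist whenever it has a critical point of local degree at least $2n-3$.
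\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{Thurston map} is an orientation-preserving branched covering $f\co S^2\to S^2$ of degree $d\ge2$ whose postcritical set $P$ is finite. We call it \emph{rational} if it is Thurston equivalent to a rational map. Its \emph{dynamic portrait} is the directed graph on the critical and postcritical points with an edge from $z$ to $f(z)$, weighted by the local degree at $z$. Its \emph{twists} are the maps $h_0\circ f\circ h_1$, where $h_0$ and $h_1$ are orientation-preserving homeomorphisms fixing $P$ pointwise. The twists all have the same portrait, and they make up the pure Hurwitz class of $f$.

Thurston's theorem \cite{DH} says when one given map is rational. This paper is about the existence problem: when does a portrait, or a Hurwitz class, contain any rational map at all? Whether a portrait belongs to a Thurston map depends only on its branch data \cite[Lemma 9.1]{fpp2}. Floyd, Kim, Koch, Parry and Saenz \cite{fkkps} ask which portraits belong to a Thurston map but to no rational map. There are none with $\#P\le3$. Our first theorem answers the question for $\#P=4$, in every degree.

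\begin{main}\label{thm:portraits}
The portrait of a Thurston map $f$ with four postcritical points is the portrait of a rational map if and only if it is not one of the following five.
\begin{enumerate}
\item One portrait of degree $2$: there are two cycles of length $2$, each containing one critical point.
\item Four portraits of degree $3$: there are four critical values, $f|_P$ is either the identity or a product of two disjoint transpositions, and $P$ contains either exactly one or all four of the critical points.
\end{enumerate}
\end{main}

Recall that $f$ is a \emph{nearly Euclidean Thurston} (NET) map if $\#P=4$ and all critical points are simple. The portraits of NET maps are classified in \cite{fpp2}. By Theorem~\ref{thm:portraits}, all but five of them occur for rational maps.

For Hurwitz classes there are infinitely many exceptions, and NET maps describe them. Let $\Gamma=\{x\mapsto2\lambda\pm x:\lambda\in\bbZ^2\}$, and let $\pi\co\bbR^2\to\bbR^2/\Gamma$ be the quotient map. The quotient is the \emph{pillowcase}, and the four points of $\pi(\bbZ^2)$ are its \emph{corners}. For $N\ge3$ let $L_N$ be the self-map induced by $x\mapsto Nx$. Let $h_N$ be a homeomorphism which pushes $\pi(0,0)$ along the bottom edge to $\pi(2/N,0)$ and fixes the other corners. Set $f_N=L_N\circ h_N$. In the language of Floyd, Parry and Pilgrim \cite{fpp1}, this NET map has the presentation with $\lambda_1=(N,0)$, $\lambda_2=(0,N)$, translation term $0$, and one nontrivial green segment, from $(0,0)$ to $(2,0)$.

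\begin{main}\label{thm:twists}
A Thurston map $f$ with four postcritical points has no rational twist if and only if $(S^2,P)$ can be identified with the pillowcase so that some twist of $f$ has the same pullback map on Teichm\"uller space as $f_N$, for some $N\ge3$.
\end{main}

In the exceptional case every curve has multiplier at most 1 (Lemma~\ref{lemma:mult}). So if $\#P=4$ and $f$ has an obstruction with multiplier greater than 1, then a twist of $f$ is rational. On the other hand, no twist of $f_N$ is rational even though no twist has a Levy cycle, since every lift of an essential curve has degree $N$.

Our last theorem allows any number of postcritical points.

\begin{main}\label{thm:large}
Let $f$ be a Thurston map with $n\ge4$ postcritical points, and let $z_0$ be a critical point of local degree $e$. Then $f$ has a rational twist in each of the following cases:
\begin{enumerate}
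\item $e\ge2n-3$;
\item $z_0\in P$ and $e\ge2n-5$;
\item $f(z_0)=z_0$ and $e\ge n-1$.
\end{enumerate}
The third bound is sharp for every $n$, and all three are sharp for $n=4$.
\end{main}

We do not settle the question of \cite{fkkps} when $n\ge5$ and all local degrees are below these bounds.

Earlier realization theorems treat polynomial portraits \cite{fkkps}, portraits in which every critical point is fixed \cite{cgnpp}, and quadratic maps with four postcritical points \cite{KL}. These papers contain the quadratic exception in Theorem~\ref{thm:portraits} and the cubic one with four fixed critical points. A cubic Hurwitz class with no rational map is reported in \cite{origami}. The constructions of rational maps in \cite{DKM} and \cite{BHI} let the degree grow. Saenz and Samji \cite{SS} answer the opposite question for bicritical portraits, namely which ones admit only rational maps.

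Our proofs look for fixed points of Koch's correspondence on moduli space \cite{Ko}. Theorem~\ref{thm:twists} rests on the description of holomorphic sections over a one-dimensional Teichm\"uller space, a subject which goes back to Earle and Kra \cite{EK1,EK2}. The boundary behavior of the correspondence has been studied by Selinger \cite{Se} and Ramadas \cite{Ra2}, and the use of affine coordinates centered at a critical point follows \cite{Ko,Ra1}.

\medskip
{\bf Outline.} \S\ref{sec:models} sets up notation and recalls how branched coverings degenerate. \S\ref{sec:torsion} proves Theorem~\ref{thm:twists}. \S\ref{sec:portraits} combines it with surgeries which preserve the portrait but change the Hurwitz class, and reduces Theorem~\ref{thm:portraits} to the five listed portraits. \S\ref{sec:infinity} shows that the correspondence has no approximate fixed points near infinity, and \S\ref{sec:large} deduces Theorem~\ref{thm:large}. The examples in \S\ref{sec:examples} verify the five exceptions and the sharpness statements.

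\section{Models, twists, and trees of spheres}\label{sec:models}

Throughout, $f$ is a Thurston map of degree $d$ with postcritical set $P$, where $n=\#P\ge4$. We put $S=f^{-1}(P)$, so $P\subseteq S$. Let $\cM$ be the space of injections $P\to\rs$ modulo M\"obius transformations.

A \emph{model} of $f$ is a triple $(g,x,y)$, where $g$ is a rational map and $x\co S\to\rs$ and $y\co P\to\rs$ are restrictions of orientation-preserving homeomorphisms $\tilde x,\tilde y\co S^2\to\rs$ with $g\circ\tilde x=\tilde y\circ f$. Models modulo M\"obius changes of coordinate in the domain and in the range form the Hurwitz space $\cW$. Define $X,Y\co\cW\to\cM$ by $X=x|_P$ and $Y=y$. Then $\cW$ is a smooth connected variety, $Y$ is a finite covering and $X$ is algebraic. Moreover $\cW$ is the quotient of Teichm\"uller space by a subgroup of finite index in the pure mapping class group, and the pullback map $\sigma_f$ covers $X\circ Y^{-1}$. See \cite{Ko,Ra1}.

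\begin{lemma}\label{lemma:fixed}
Some twist of $f$ is rational if and only if $X(w)=Y(w)$ for some $w\in\cW$.
\end{lemma}

\begin{proof}
If $x|_P=y$, then $h=\tilde x^{-1}\tilde y$ fixes $P$ pointwise and $h\circ f=\tilde x^{-1}g\tilde x$. Conversely, suppose that $\psi_0h_0fh_1=g\psi_1$ with $g$ rational and $\psi_0=\psi_1$ on $P$. Then $\tilde y=\psi_0h_0$ and $\tilde x=\psi_1h_1^{-1}$ give a model with $x|_P=y$.
\end{proof}

A \emph{tree of spheres} is a stable marked curve of genus 0. Each \emph{edge} of the tree joins two spheres, and we call its two points of attachment \emph{nodes}. Nodes and marked points are \emph{special} points. Every sphere has at least three of them.

Suppose that a sequence of configurations in $\rs$ converges to a tree of spheres. Choose M\"obius coordinates $\zeta,\zeta'$ vanishing at the two nodes of an edge $\ze$. Near this edge the $k$th configuration is asymptotically obtained by gluing $\zeta\zeta'=t_k(\ze)$, where $t_k(\ze)\to0$. The \emph{gluing parameter} $t_k(\ze)$ is defined up to a factor $1+o(1)$. It is a constant multiple of the cross-ratio of four marked points, two on each side of $\ze$, which project to distinct points of the adjacent spheres.

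The next lemma collects standard facts about admissible covers; see \cite[\S4]{HM}, and \cite{Ra2} for the setting of Thurston maps.

\begin{lemma}\label{lemma:limit}
Every sequence of models $(g_k,x_k,y_k)$ has a subsequence along which $y_k$ and $x_k$ converge to trees of spheres $\Sigma$ and $\hS$, marked by $P$ and $S$, with the following properties.
\begin{enumerate}
\item The maps $g_k$ converge to a map $g\co\hS\to\Sigma$ of total degree $d$ which sends each sphere rationally onto a sphere. The nodes and the marked points of $\hS$ are the preimages of those of $\Sigma$, and they include all critical points. The local degrees at marked points are those of $f$.
\item The two nodes of an edge $\he$ of $\hS$ have the same local degree $m=d(\he)$. If the leading terms of $g$ there are $\alpha\zeta^m$ and $\alpha'\zeta'^m$, then $t_k(g\he)=\alpha\alpha'\,t_k(\he)^m(1+o(1))$.
\item Call a sphere of $\hS$ \emph{principal} if $P$ projects to at least three points of it. The restrictions $x_k|_P$ converge to the tree formed by the principal spheres. Each of its edges corresponds to a path of edges in $\hS$, called its \emph{chain}, whose interior spheres are not principal. If the two coordinates used on each interior sphere are reciprocal, then the gluing parameter of the edge is the product of those of its chain, up to a factor $1+o(1)$.
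\end{enumerate}
\end{lemma}

The edges of $\Sigma$ correspond to the curves being pinched, and the edges of $\hS$ to their lifts. A simple closed curve is \emph{essential} if each side of it contains at least two points of $P$. When $n=4$, the \emph{multiplier} $\delta(\gamma)$ of an essential curve is the sum of the reciprocals of the degrees of its essential lifts.

\section{Maps with no rational twist}\label{sec:torsion}

In this section $n=4$. We identify $(S^2,P)$ with the pillowcase and its corners, and Teichm\"uller space with $\bbH$. For $\tau\in\bbH$ let $\phi_\tau\co S^2\to\rs$ be conformal with respect to the coordinate $a+b\tau$ on $\bbR^2$, and let it send $\pi(1,0),\pi(0,1),\pi(1,1)$ to $0,1,\infty$. With the same normalization $\cM=\bbC\setminus\{0,1\}$. We regard $X$ and $Y$ as holomorphic functions of $\tau$. Thus $Y(\tau)=\phi_\tau(\pi(0,0))$ and $X=Y\circ\sigma_f$.

We say that $f$ has \emph{torsion type} if there is a point $v=\pi(a,b)\notin P$ with $a,b$ rational such that
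\[
X(\tau)=\phi_\tau(v)\qquad\text{for all }\tau\in\bbH.
\]
In words, the pulled back configuration is the given pillowcase with the corner $\pi(0,0)$ replaced by $v$. This property is unaffected by changes of basis in $\mathrm{SL}(2,\bbZ)$. The \emph{level} of $f$ is the order $N\ge3$ of $(a,b)$ in $\bbR^2/2\bbZ^2$. After a change of basis, $v=\pi(2/N,0)$.

\begin{prop}\label{prop:torsion}
The map $f$ has no rational twist if and only if it has torsion type.
\end{prop}

\begin{proof}
If $f$ has torsion type, then $X\ne Y$ everywhere, and Lemma~\ref{lemma:fixed} applies.

Conversely, suppose that $X\ne Y$ everywhere. Then the five points $0,1,\infty,Y(\tau),X(\tau)$ move holomorphically over $\bbH$, with base point $\tau=i$. By Slodkowski's theorem \cite{Sl} this motion extends to a holomorphic motion $\psi_\tau$ of $\rs$. By the Schwarz lemma, the Beltrami coefficient of $\psi_\tau$ has norm at most $|\tau-i|/|\tau+i|$.

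The maps $\phi_\tau\circ\phi_i^{-1}$ form another continuous family which starts at the identity and moves the first four points in the same way. So $\psi_\tau$ is isotopic to $\phi_\tau\circ\phi_i^{-1}$ relative to these points. The latter is a Teichm\"uller map whose Beltrami coefficient has modulus exactly $|\tau-i|/|\tau+i|$. Teichm\"uller's uniqueness theorem gives $\psi_\tau=\phi_\tau\circ\phi_i^{-1}$. Hence $X(\tau)=\phi_\tau(v)$, where $v=\phi_i^{-1}(X(i))\notin P$.

A matrix $A\in\mathrm{SL}(2,\bbZ)$ congruent to the identity modulo 2 acts on $\bbH$ by a map $\tau\mapsto\tau'$ with $\phi_{\tau'}=\phi_\tau\circ A$. Because $X$ is defined on $\cW$, a subgroup of finite index fixes $v=\pi(a,b)$. This subgroup contains nontrivial powers of both elementary unipotent matrices, so $a$ and $b$ are rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
The model of $f_N$ over $\tau$ has $\tilde y=\phi_\tau$, $\tilde x=\phi_\tau\circ h_N$ and $g=\phi_\tau L_N\phi_\tau^{-1}$. So $f_N$ has torsion type with $v=\pi(2/N,0)$. Two maps have the same function $X=Y\circ\sigma$ exactly when their pullback maps differ by postcomposition with a pure mapping class. Twisting produces every such change, and twisting does not affect the existence of a rational twist. The theorem now follows from Proposition~\ref{prop:torsion}.
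\end{proof}

The essential curves on the pillowcase correspond to primitive vectors $\pm(\alpha,\beta)$. Each divides $P$ into two pairs, and two curves give the same partition exactly when their vectors agree modulo 2.

\begin{lemma}\label{lemma:mult}
Let $f$ have torsion type with $v=\pi(a,b)$, and let $\gamma$ have direction $(\alpha,\beta)$.
\begin{enumerate}
\item $\delta(\gamma)=1-\operatorname{dist}(\beta a-\alpha b,\,2\bbZ)$.
\item Every essential lift of $\gamma$ gives the same partition of $P$ as $\gamma$.
\item If $\gamma$ is horizontal and $\delta(\gamma)=1$, then $X/Y$ tends to a real number in $(0,1)$ as $\operatorname{Im}\tau\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is horizontal and $0\le b\le1$. Put $z=(a+b\tau)/2$ and $q=e^{\pi i\tau}$. In terms of Jacobi's theta functions,
\[
Y=\frac{\theta_2(0)^4}{\theta_3(0)^4}\sim16q,\qquad
\frac XY=\Bigl(\frac{\theta_2(z)\,\theta_3(0)}{\theta_2(0)\,\theta_3(z)}\Bigr)^2,
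\]
where $\theta_2(z)=2q^{1/4}(\cos\pi z+q^2\cos3\pi z+\cdots)$ and $\theta_3(z)=1+2q\cos2\pi z+\cdots$. Let $\operatorname{Im}\tau\to\infty$.

If $b<1$, then $X/Y=\cos^2(\pi z)(1+o(1))$, so $|X|$ is comparable to $|Y|^{1-b}$. If $b=0$, then $a\notin\bbZ$ and the limit of $X/Y$ is $\cos^2(\pi a/2)\in(0,1)$. If $b=1$, then again $a\notin\bbZ$, and the symmetry $\phi_\tau(\pi(a,1))=Y/\phi_\tau(\pi(a,0))$ shows that $X$ tends to a point of $(1,\infty)$.

We compare this with Lemma~\ref{lemma:limit}, where the curve being pinched is $\gamma$. If $\gamma$ has no essential lift, then $X$ stays in a compact subset of $\cM$. Otherwise the essential lifts form a chain, and $X$ tends to $0$, $1$ or $\infty$ according to their partition of $P$. The limit is $0$ exactly when the partition is that of $\gamma$. In that case $X$ is asymptotic to a constant times the product of the gluing parameters of the chain, so $|X|$ is comparable to $|Y|^{\delta(\gamma)}$. All three statements follow.
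\end{proof}

\section{Portraits with four postcritical points}\label{sec:portraits}

In this section $n=4$, and the portrait of $f$ is not that of a rational map. By Proposition~\ref{prop:torsion}, \emph{every} Thurston map with this portrait has torsion type. We will show that the portrait is one of the five in Theorem~\ref{thm:portraits}.

\medskip\noindent\textbf{Cylinders.}
Let $\gamma$ be the horizontal curve. The pillowcase is the flat cylinder $(\bbR/2\bbZ)\times[0,1]$ with its two boundary circles folded onto arcs $I_0$ and $I_1$. The set $f^{-1}(I_0\cup I_1)$ is a graph with vertex set $S$, and the valence of a vertex is its local degree. We call its components \emph{level graphs}. Its complement consists of flat cylinders of height 1, one for each lift of $\gamma$. Since $S^2$ is a sphere, the level graphs and the cylinders are the vertices and edges of a tree.

A cylinder of degree $\ell$ has $2\ell$ unit \emph{sides} at each end, which we number modulo $2\ell$. The sphere is assembled by gluing sides in pairs. If two sides at the same end of one cylinder are glued together, then they have opposite parity, and no two such pairs are linked. An end is \emph{folded} if it has just two sides and they are glued together.

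Let $\gamma_j$ be the geodesic in direction $(j,1)$ through the midpoints of $I_0$ and $I_1$. Inside a cylinder, $f^{-1}(\gamma_j)$ consists of $2\ell$ \emph{segments}, which join side $i$ at the near end to side $i+j$ at the far end. Here either end may be taken as the near one.

To \emph{shear} a cylinder, cut $S^2$ along its core curve and reglue by a deck transformation of that curve over $\gamma$. This shifts one end against the other by an even number of sides. Identify the new sphere with $S^2$ by an orientation-preserving homeomorphism which respects the points of $P$. The result is a Thurston map with the same portrait, the same cylinders and the same level graphs.

\begin{lemma}\label{lemma:one}
If $\delta(\gamma)=1$, then $\gamma$ has exactly one essential lift, and it has degree $1$.
\end{lemma}

\begin{proof}
Otherwise some essential lift has degree $\ell\ge2$. Shear its cylinder by a generator of the deck group to obtain $f'$. Compare the models of $f$ and $f'$ over the same $\tau$ as $\operatorname{Im}\tau\to\infty$. They have the same limit. In gluing coordinates the deck transformation is multiplication by a primitive $\ell$th root of unity $\omega$. So the gluing parameter of the sheared lift is multiplied by $\omega$, and the others are unchanged. By Lemma~\ref{lemma:limit}(3), the limit of $X/Y$ for $f'$ is $\omega$ times the limit for $f$. But both maps have torsion type, so both limits lie in $(0,1)$ by Lemma~\ref{lemma:mult}. This is impossible.
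\end{proof}

Suppose from now on that $\delta(\gamma)=1$, and let $C$ be the cylinder of the essential lift. It has two sides at each end.

\begin{lemma}\label{lemma:level}
The level $N$ is $3$ or $4$. Each $\gamma_j$ has exactly one essential lift. This lift contains both segments in $C$, and its degree $k$ is $3$ if $N=3$ and $2$ if $N=4$.
\end{lemma}

\begin{proof}
First choose the basis so that $v=\pi(2/N,0)$. Then $\delta(\gamma)=1$ and $\delta(\gamma_j)=1-2/N>0$. An essential lift of $\gamma_j$ gives a different partition of $P$ from the core of $C$, by Lemma~\ref{lemma:mult}(2). So it crosses this core at least twice. But $f^{-1}(\gamma_j)$ meets the core in only two points. Hence there is one essential lift, and its degree satisfies $1/k=1-2/N$. This forces $(N,k)=(3,3)$ or $(4,2)$.

For these two levels, any basis in which the horizontal curve has multiplier 1 has $v=\pi(2/N,0)$. So the argument applies to every such basis.
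\end{proof}

The essential lift of $\gamma_j$ has $2k-2$ segments outside $C$. They form two \emph{excursions}, one from each end of $C$, each with an even number of segments. An excursion is empty exactly when its end of $C$ is folded, which does not depend on $j$. So the lengths of the excursions do not depend on $j$.

Consider an end of $C$ which is not folded. Let $C'$ and $C''$ be the cylinders glued to its two sides. We take as their near ends the ones which touch $C$. If $C'=C''$, we number the sides so that $C$ is glued to the near sides $0$ and $\rho$.

Suppose that the excursions from this end have length 2. Then $C'$ and $C''$ join the same two level graphs, so $C'=C''$. Let $\ell$ be its degree. The far sides $j$ and $j+\rho$ are glued together for every $j$, so $\rho=\ell$. These pairs are linked unless $\ell=1$. Thus all that lies beyond this end of $C$ is one cylinder of degree 1 with a folded far end.

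This leaves three cases.
\begin{enumerate}
\item[(a)] $N=4$ and $d=2$. There are two cylinders, and $C$ has a folded end.
\item[(b)] $N=3$ and $d=3$. There are three cylinders in a row, with $C$ in the middle.
\item[(c)] $N=3$, one end of $C$ is folded, and the excursions from the other end have length 4.
\end{enumerate}
The two vertices of a folded end of $C$ are noncritical. They belong to $P$ because $C$ is essential.

\begin{lemma}\label{lemma:three}
In case {\rm(c)} also $d=3$. There are three cylinders in a row, with $C$ at one end.
\end{lemma}

\begin{proof}
We have $d\ge k=3$. So case (a) cannot occur for any map with this portrait, and all such maps have level 3. By Lemma~\ref{lemma:mult}, all of their multipliers are $1$ or $1/3$. Write $P=\{r,s,p,p'\}$, where $r$ and $s$ are the vertices of the folded end of $C$. Say that this end lies over $I_0$.

\medskip\noindent\textbf{Step 1. Each of $r$ and $s$ is the only noncritical point in its fiber.}
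Suppose that $r'\ne r$ is noncritical and $f(r')=f(r)$. Let $\theta$ be an orientation-preserving homeomorphism with $\theta(r)=r'$ which fixes the other points of $P$, except that $\theta(r')=r$ if $r'\in P$. Then $f\circ\theta$ has the same portrait as $f$. So $\gamma$ has an essential lift under $f\circ\theta$, and it gives the partition $\{r,s\},\{p,p'\}$. This means that some cylinder of $f$ separates $\{r',s\}$ from $\theta(\{p,p'\})$.

No cylinder separates $r$ from $s$. Therefore $r'\notin P$, and this cylinder separates $\{r,s\}$ from $\{p,p'\}$. So it is $C$. But $C$ separates $r'$ from $s$, a contradiction. The same argument applies to $s$.

Consequently no other level graph over $I_0$ has a vertex of valence 1.

\medskip\noindent\textbf{Step 2. We have $C'=C''$, and all far sides of $C'$ are glued to one cylinder $D\ne C'$.}
An excursion is a closed walk of length 4 in the tree of cylinders. So it runs through the cylinders $C',C',C'',C''$, or else $C'=C''$ and it runs through $C',D,D,C'$ for some $D\ne C'$.

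Let $K$ be the level graph at the far end of $C'$. It lies over $I_0$. If $C'\ne C''$, then every excursion is of the first kind, so every far side of $C'$ is glued to another one. Then $K$ is a tree, contrary to Step 1. Hence $C'=C''$.

Let $D(j)$ be the cylinder glued to the far side $j$ of $C'$. For both kinds of excursion, $D(j)=D(j+\rho)$. Two disjoint nonempty sets of sides which are invariant under a nontrivial rotation are linked. By planarity, $D(j)$ therefore takes at most one value other than $C'$.

If $D(j)=C'$ for some $j$, then the corresponding edge disconnects $K$. Each of the two pieces contains a cycle, by Step 1. So each piece encloses a face which borders $C'$, and this gives two values of $D(j)$ other than $C'$. Hence $D(j)$ is a constant $D\ne C'$.

\medskip\noindent\textbf{Step 3. The gluing at the far end of $D$ is invariant under a shift by $2$.}
Take the near end of $D$ to be the one on $K$. The excursion of $\gamma_0$ passes through two far sides $c$ and $c'$ of $D$ which are glued together. Shear $D$ by $2i$ sides. The new map has level 3, and $C$ is still essential with a folded end, so its excursions still have length 4. Therefore the sides $c+2i$ and $c'+2i$ are glued together, for every $i$. Since $c$ and $c'$ have opposite parity, this accounts for all far sides.

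In particular, if $D$ has degree greater than 1, then every noncritical vertex at its far end shares its fiber with another noncritical vertex.

\medskip\noindent\textbf{Step 4. The degree is $3$.}
The curve in direction $(1,3)$ also has multiplier 1, so it too falls under case (b) or (c). In case (b) we have $d=3$. Then $C$, $C'$, $D$ are the only cylinders, and we are done.

In case (c), the folded end for this direction is a straight arc in direction $(1,3)$. Its endpoints are one of the two pairs in the partition of $P$ for this direction. That partition differs from the partition for $\gamma$, so one endpoint is $r$ or $s$. The arc has height 3. Hence it crosses $C$, $C'$ and $D$, and it ends at a vertex on the far end of $D$. By Step 1, applied in direction $(1,3)$, this vertex is the only noncritical point in its fiber. By Step 3, $D$ has degree 1 and its far end is folded. By Step 2, $C'$ has degree 1. So there are no further cylinders.
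\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:portraits}]
Example~\ref{ex:five} shows that the five listed portraits belong to Thurston maps and not to rational maps. It remains to show that the portrait of $f$ is one of them.

In all three cases $d=k$, so the essential lift of $\gamma_j$ is all of $f^{-1}(\gamma_j)$. By Lemma~\ref{lemma:mult}(2), the map $f|_P$ pulls the partition for $\gamma_j$ back to itself. Any two points of $P$ are separated by $\gamma_0$ or $\gamma_1$, so $f|_P$ is a permutation. It preserves two of the three partitions into pairs, hence all three. So it is the identity or a product of two disjoint transpositions.

In case (a), two points of $P$ lie on the folded end of $C$. The other two lie over the other arc, so they are the critical points. If $f$ permuted the critical points, then $P$ would have only two points. So we have the quadratic portrait.

Now let $d=3$. The cylinders form a row of three, so the level graphs are two folded ends and two circles. Each of the four fibers consists of a critical point on a circle and a noncritical point on a folded end.

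Suppose that some curve with multiplier 1 falls under case (b). Since $f|_P$ preserves all partitions, the two points of $P$ on either side of $C$ lie over the same arc. So they lie on one level graph. This is not a folded end, because $C$ is the only essential cylinder. Hence all four points of $P$ are critical.

Otherwise the directions $(1,0)$ and $(1,3)$ both fall under case (c). They give two pairs of noncritical points of $P$ which belong to different partitions. So at least three points of $P$ are noncritical. If all four were, then all three cylinders would be essential. Hence exactly one point of $P$ is critical.
\end{proof}

\section{Degenerating models}\label{sec:infinity}

Now $n\ge4$ is arbitrary. We call a sequence of models $(g_k,x_k,y_k)$ \emph{asymptotically fixed} if $\chi(x_k)/\chi(y_k)\to1$ for every cross-ratio $\chi$ of four points of $P$.

\begin{prop}\label{prop:compact}
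Suppose that $f$ has a critical point of local degree at least $3$. Then every asymptotically fixed sequence of models stays in a compact subset of $\cW$. In particular, if such a sequence exists, then $f$ has a rational twist.
\end{prop}

We use two classical facts. For a simply connected domain $D$ containing a node, let $r(D)$ be its conformal radius there, in the chosen coordinate.

The first fact is Lavrentiev's inequality. If $D\ni0$ and $D'\ni\infty$ are disjoint, and the coordinates are $\zeta$ and $1/\zeta$, then $r(D)r(D')\le1$. Equality holds only when $D$ and $D'$ are the two sides of a circle.

The second is Strebel's theorem \cite[\S23]{St}. Take a sphere with at least three special points, and give positive weights $u_\nu$ to some of them. Consider systems of disjoint simply connected domains $D_\nu\ni\nu$ which contain no other special points. Exactly one such system maximizes $\sum u_\nu\log r(D_\nu)$. The complement of its union is a finite connected graph with at least one edge.

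\begin{proof}[Proof of Proposition~\ref{prop:compact}]
The last statement follows from the first and Lemma~\ref{lemma:fixed}. Suppose that the first fails. Since $Y$ is a finite covering, a subsequence converges as in Lemma~\ref{lemma:limit} to a map $g\co\hS\to\Sigma$, where $\Sigma$ has at least one edge.

The configurations $x_k|_P$ also converge to $\Sigma$. So we identify the spheres of $\Sigma$ with the principal spheres of $\hS$. Then each edge of $\Sigma$ has a chain in $\hS$, and $g$ induces self-maps of the sets of spheres and of nodes of $\Sigma$. The gluing parameters of $y_k$ and $x_k|_P$ agree up to factors $1+o(1)$.

\medskip\noindent\textbf{Step 1. The Thurston matrix.}
For edges $\ze,\eta$ of $\Sigma$, let $M_{\ze\eta}$ be the sum of $1/d(\he)$ over the edges $\he$ in the chain of $\ze$ with $g\he=\eta$. Let $\ell_k(\ze)=-\log|t_k(\ze)|$, which tends to infinity. Lemma~\ref{lemma:limit} gives
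\[
\ell_k=M\ell_k+O(1).
\]
Pairing this with a nonnegative left Perron--Frobenius eigenvector shows that $M$ has spectral radius 1.

Call a set $E$ of edges a \emph{leading class} if it indexes an irreducible diagonal block of $M$ with spectral radius 1. At least one exists. Let $u>0$ be a left eigenvector of this block with eigenvalue 1. Then
\[
\sum_{\ze\in E}\sum_{\eta\notin E}u_\ze M_{\ze\eta}\ell_k(\eta)=O(1),
\]
so these entries $M_{\ze\eta}$ vanish. Hence the chains of the edges in $E$, which we call \emph{$E$-chains}, map into $E$. We call the nodes of the edges in $E$ \emph{$E$-nodes}.

\medskip\noindent\textbf{Step 2. Invariant disks.}
Fix a leading class $E$. Give each $E$-node the weight $u_\ze$ of its edge. On every sphere of $\Sigma$ which has an $E$-node, let $(D_\nu)$ be Strebel's system. Let $U$ be the union of all these disks. For an edge $\ze$ with disks $D,D'$ about its nodes, put
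\[
m_k(\ze;D,D')=\log\frac{r(D)\,r(D')}{|t_k(\ze)|}.
\]
Let $\Phi_k=\sum_{\ze\in E}u_\ze m_k(\ze;D,D')$, computed with Strebel's disks.

Each node on an $E$-chain lies in a component $\hD$ of $g^{-1}(U)$. This component is a disk which contains no other special point, and $g$ acts on it as a power map in Riemann coordinates. By Lemma~\ref{lemma:limit}(2),
\[
m_k(\he;\hD,\hD')=m_k(g\he;D,D')/d(\he)+o(1).
\]
Sum this over the chain of $\ze$, multiply by $u_\ze$, and sum over $\ze\in E$. Since $u$ is a left eigenvector, the result is $\Phi_k+o(1)$.

By Lemma~\ref{lemma:limit}(3), the same sum equals
\[
\Phi_k+\sum_\nu u_\nu\log\frac{r(\hD_\nu)}{r(D_\nu)}
+\sum_{\ze\in E}u_\ze\sum\log\bigl(r(\hD)r(\hD')\bigr)+o(1).
\]
Here $\nu$ runs over the $E$-nodes, and the last sum runs over the interior spheres of the chain of $\ze$. The two middle terms do not depend on $k$, so they add up to zero. The first is nonpositive by Strebel's theorem, and the second by Lavrentiev's inequality. So equality holds in both.

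Thus $\hD_\nu=D_\nu$ on principal spheres, and on interior spheres the two disks are the sides of a circle. In either case the disks are dense in the sphere, which leaves no room for other components of $g^{-1}(U)$. We conclude:
\begin{enumerate}
\item[$(*)$] On every sphere of an $E$-chain, the two ends included, $g^{-1}(U)$ is the union of the disks $\hD$. So the only points of such a sphere which map to $E$-nodes are the nodes of $E$-chains.
\end{enumerate}

\medskip\noindent\textbf{Step 3. There are no Levy nodes.}
Call a node of $\Sigma$ a \emph{Levy node} if it is periodic and $g$ has local degree 1 along its orbit. Suppose that one exists. The edges along its orbit form a closed walk on which the entries of $M$ are at least 1. So they lie in a leading class $E$. The block of $E$ is irreducible, has spectral radius 1, and dominates the matrix of a cycle in this walk. By the Perron--Frobenius theorem it equals that matrix.

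Hence every $E$-chain satisfies $\sum1/d(\he)=1$ and contains an edge of degree 1. So it is a single edge of degree 1. Therefore $g$ permutes the $E$-nodes, and all of them are Levy nodes.

Let $A$ be a sphere with an $E$-node $\nu$. By $(*)$, the point $\nu$ is the only preimage of $g(\nu)$ in $A$. So $A$ is periodic and $g$ has degree 1 along its orbit. It follows that $g$ permutes the nodes of $\Sigma$ on this cycle of spheres. So all of these are Levy nodes, and $\hS$ has no other nodes on $A$.

Because $\Sigma$ is connected, repeating the argument reaches every sphere. Then $\hS=\Sigma$ and $g$ is a bijection, contrary to $d\ge2$.

\medskip\noindent\textbf{Step 4. A leading class contains every edge.}
Let $E$ be a leading class. Suppose that a sphere with an $E$-node also has a node $\nu$ of $\Sigma$ which is not an $E$-node. By $(*)$, the same holds for $g(\nu)$. So we may assume that $\nu$ is periodic.

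The return map at $\nu$ takes each disk $D_{\nu'}$ of this sphere to another by a power map. So the orbit of any point of $U$ stays in a compact subset of $U$. Since $U$ is dense in this sphere and $\nu\notin U$, the point $\nu$ is not attracting. Hence it is a Levy node, contrary to Step 3.

By connectedness, $E$ contains every edge of $\Sigma$. By $(*)$, the tree $\hS$ is the union of the chains.

\medskip\noindent\textbf{Step 5. All critical points are simple.}
Let $K$ be the graph $\Sigma\setminus U$. The graph $g^{-1}(K)$ equals $K$ on the principal spheres and is a circle on each other sphere. The valence of $z$ in $g^{-1}(K)$ is $\deg(g,z)$ times the valence of $g(z)$ in $K$.

Let $Z$ be the finite set of points of $K$ with valence at least 3. Then $g^{-1}(Z)\subseteq Z$, while the total valence of $g^{-1}(Z)$ is $d$ times that of $Z$. So $Z$ is empty, and $g$ has local degree at most 2 on $g^{-1}(K)$. This graph contains all marked points of $\hS$. So every critical point of $f$ is simple, contrary to hypothesis.
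\end{proof}

\section{Critical points of large local degree}\label{sec:large}

The idea of the proof of Theorem~\ref{thm:large} is to write $X=Y$ as a system of equations $F_j=0$, and to divide each $F_j$ by a function $U_j$ without zeros. The resulting map has dense image, so it takes values near 0. The $U_j$ are chosen so that such values give an asymptotically fixed sequence.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Sharpness is shown in Example~\ref{ex:sharp}. In all three cases $e\ge3$. By Proposition~\ref{prop:compact}, it suffices to construct an asymptotically fixed sequence.

\medskip\noindent\textbf{Coordinates.}
Write $P=\{p_0,\dots,p_{n-1}\}$ with $p_0=f(z_0)$. If $z_0$ lies in $P$ and is not fixed, let $p_1=z_0$. Put $x_i=x(p_i)$ and $y_i=y(p_i)$. Let $V$ be the variety of models normalized by
\[
x(z_0)=\infty,\qquad y_0=\infty,\qquad y_1=0,\qquad g(\zeta)\sim\zeta^e\text{ at }\infty,
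\]
and by $x_1=0$ if $z_0$ is fixed, $x_0=0$ otherwise. The action $(x,y)\mapsto(ax,a^ey)$ makes $V$ a $\bbC^*$-bundle over $\cW$. So $V$ is irreducible of dimension $n-2$, and $(y_2,\dots,y_{n-1})$ has finite fibers on $V$.

Let $R=\max_{j\ge2}|y_j|$ and $r=R^{1/e}$. There is a univalent branch $\psi(s)=s+O(1)$ of $g^{-1}(s^e)$ on $|s|>r$. Its image omits every finite point of $x(S)$. By Koebe's estimate,
\begin{equation}\label{eq:koebe}
\text{the finite points of $x(S)$ form a set of diameter at most }4r.
\end{equation}

We define $u_i$ for $1\le i\le n-1$ and $U_j$ for $2\le j\le n-1$. If $z_0$ is fixed, let
\[
u_i=x_i,\qquad U_j=\prod_{i\ge1,\ i\ne j}(x_j-x_i).
\]
Otherwise let $I=\{i\ge1:p_i\ne z_0\}$ and
\[
u_i=1/x_i,\qquad U_j=\prod_{i\in I,\ i\ne j}x_i(x_j-x_i).
\]
In both cases $(\infty,u_1,\dots,u_{n-1})$ is a M\"obius image of $x|_P$. The function $U_j$ has no zeros, and it is a product of $\kappa$ differences of finite points of $x(S)$. Here $\kappa=n-2$ if $z_0$ is fixed, $\kappa=2n-6$ if $z_0\in P$ is not fixed, and $\kappa=2n-4$ if $z_0\notin P$. The hypothesis gives $\kappa<e$, and \eqref{eq:koebe} gives $|U_j|\le(4r)^\kappa$.

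Set $F_j=y_j-u_j+u_1$, so that $F_1=0$. Consider the regular map
\[
G=(F_j/U_j)_{2\le j\le n-1}\co V\to\bbC^{n-2}.
\]

\medskip\noindent\textbf{The image of $G$ is dense.}
As $a\to\infty$, the maps $w\mapsto a^{\kappa-e}G(a\cdot w)$ converge locally uniformly to $G^0=(y_j/U_j)_j$. On a fiber of $G^0$ we have $R\le C R^{\kappa/e}$ for a constant $C$, so $R$ is bounded. A bounded regular function on an irreducible variety is constant, so the fibers of $G^0$ are finite. Hence the derivative of $G^0$ is invertible somewhere, and the same is then true of $G$. Thus $G$ is dominant and its image is dense.

Choose a sequence in $V$ along which $G\to0$. We suppress its index. Then $F_j=o(|U_j|)$.

\medskip\noindent\textbf{The sequence is asymptotically fixed.}
We claim that $|U_j|/|u_i-u_j|$ is bounded along the sequence whenever $i\ge1$, $j\ge2$ and $i\ne j$.

Suppose first that $z_0$ is fixed. Then $r^e=R\le4r+o(r^\kappa)$, so $r$ is bounded. The quotient is a product of $\kappa-1$ differences, so it is bounded by \eqref{eq:koebe}.

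Now suppose that $z_0$ is not fixed, and let $\mu=\min_{l\in I}|x_l|$. Up to sign, $U_j/(u_i-u_j)$ is $U_jx_ix_j/(x_j-x_i)$ if $i\in I$, and it is $U_jx_j$ if $i\notin I$. Either way it is a product of $\kappa+1$ differences, among which is $x_l=x_l-x_0$ for every $l\in I$. So its modulus is at most $\mu(4r)^\kappa$. If $r\le1$, this is at most $4^{\kappa+1}$, because $\mu\le4r$. If $r\ge1$, then
\[
R\le2/\mu+o(r^\kappa)\le2/\mu+R/2
\]
far along the sequence. So $\mu\le4/R$, and again $\mu(4r)^\kappa\le4^{\kappa+1}$. This proves the claim.

Therefore both $F_i$ and $F_j$ are $o(|u_i-u_j|)$ for all distinct $i,j\ge1$. Hence
\[
\frac{y_i-y_j}{u_i-u_j}=1+\frac{F_i-F_j}{u_i-u_j}\longrightarrow1.
\]
So the sequence is asymptotically fixed.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:five}
We verify the five exceptions in Theorem~\ref{thm:portraits}. Each is the portrait of a Thurston map: postcompose $z^2$, or a cubic rational map with four critical values, with a homeomorphism which moves four points to the required places.

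A quadratic rational map has at most one cycle of length 2. This excludes the quadratic portrait.

Now let $g$ be a cubic rational map with four critical values. Choose coordinates in the domain and in the range so that $0,1,\infty$ are critical points which map to $0,1,\infty$. Then for some $t$,
\[
g(z)=\frac{z^2(z+t)}{(2t+3)z-(t+2)}.
\]
The fourth critical point and its image are
\[
c=-\frac{t(t+2)}{2t+3},\qquad g(c)=\frac{t^2}{(2t+3)^2}\,c.
\]
If $g(c)=c$, then $t=-1$ or $t=-3$. Both values give $c=1$, which is not allowed. So $g(c)\ne c$.

Suppose that a rational map has one of the four cubic portraits. Take $\infty$ in the domain to be a critical point which lies in $P$. The permutation $f|_P$ preserves cross-ratios. So the four points of $P$, ordered by their images $0,1,\infty,g(c)$, must have cross-ratio $g(c)$.

If all four are critical, then they are $0,1,\infty,c$. If only one is critical, then they are
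\[
-t,\qquad -t-2,\qquad \infty,\qquad \frac{t}{2t+3}.
\]
The affine map $z\mapsto-(z+t)/2$ takes these to $0,1,\infty,c$ as well. In both cases $g(c)=c$, which we have excluded.
\end{ex}

\begin{ex}\label{ex:sharp}
We show that the bounds in Theorem~\ref{thm:large} are sharp as stated.

Let $n\ge4$ and $d=n-1$. The map $z^{d-1}+(d-1)/z$ has local degree $d-1$ at $\infty$. Its other critical points are the $d$th roots of unity, and their images are distinct. Postcompose it with a homeomorphism which takes each critical value back to its critical point. The result has $n=d+1$ fixed critical points, one of them with local degree $n-2$. For a rational map of degree $d$ with this portrait, the holomorphic index formula $\sum1/(1-\lambda)=1$ over the multipliers of the fixed points would read $d+1=1$. So the third bound is sharp for every $n$. For $n=4$ it coincides with the second.

Finally, the corner $\pi(0,0)$ is a critical point of $f_N$ and a critical value of $L_3$. So $f_N\circ L_3$ has a critical point of local degree 4. The map $L_3$ fixes the corners, and its pullback map is the identity. Hence $f_N\circ L_3$ has the same pullback map as $f_N$, and it has no rational twist by Theorem~\ref{thm:twists}. So the first bound, $e\ge5$, is sharp for $n=4$.
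\end{ex}

\end{document}
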